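# Quantum Theory of the Lemaître Model without Shell Crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize a marginally bound dust cloud of $N$ shells on the space of configurations in which the shells are in order. Exactly one unitary evolution keeps the inverse volumes of the dust layers under control, and it can be solved exactly. It avoids both the central singularity and the shell-crossing singularities: the expected curvature has an upper bound independent of time and of $N$. Every shell bounces and re-expands. For large $N$, a cloud of mass at most $M$ has the sharp minimal radius $(9\pi^2N^2/8M)^{1/3}$ in Planck units.

## 1 Introduction

The dust solution found by Georges Lemaître in 1933 [1], now called the Lemaître–Tolman–Bondi (LTB) solution, can become singular in two ways. A shell can shrink to zero radius, or neighbouring shells can meet [2]. The density diverges in both cases.

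Work on the quantum theory has concentrated on the first possibility. After early results by Lund [3], and by Hájíček and Kiefer for a null shell [4], Kiefer and Schmitz showed that the outermost shell of a marginally bound cloud bounces if its evolution is unitary [5]. Kiefer and Mohaddes review this result and its homogeneous counterparts in [6]. Shell crossing is set aside there. Cafaro and Soltani have recently built a loop quantization of the whole cloud from independent shells, which again resolves the central singularity [7]. Casadio uses a product of bound states for the layers of a static core and orders their mean radii [8].

Shell crossing is hard to ignore, because a bounce tends to produce it. In effective loop models it occurs for all continuous density profiles of compact support [9]. One can then continue the spacetime with a thin shell [10], or prevent the crossing by a phenomenological change of the field equations, as Fazzini and Sherif do numerically [11]. We know of no unitary quantum model for which both kinds of singularity have been shown to be absent.

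Here we construct such a model by applying the reasoning of [5] to the entire boundary of the space of regular configurations. The tools come from other fields. Girardeau discovered that impenetrable particles on a line are equivalent to free fermions [12]. The link between fermions in an inverse-square potential and Laguerre random matrices is known [13], and so is the concentration problem for the Hankel transform [14, 15]. What is new is the collapse model, together with its uniqueness, its curvature bounds and its minimal radius.

The plan is as follows. Section 2 recalls the simpler case of one shell, and Section 3 quantizes the cloud. Section 4 proves singularity avoidance. Section 5 treats the minimal radius, the bounce and the classical limit. Section 6 gives an explicit Oppenheimer–Snyder solution, and Section 7 lists open problems. We set $G=c=\hbar=1$.

## 2 Single dust shell

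In dust proper time $\tau$, a marginally bound shell has the Hamiltonian $-P^2/2R$, which is minus the enclosed mass. The factor orderings of [5] are

$$\tfrac12R^{-1+a+b}\,\partial_R\,R^{-a}\,\partial_R\,R^{-b}\quad\text{on}\quad L^2(\mathbb R_+,R^{1-a-2b}dR).$$

We put $x=\frac23R^{3/2}$ and multiply wave functions by $R^{(1-a-2b)/2-1/4}$. This unitary map turns the mass operator into

$$h=\frac12\Big(-\partial_x^2+\frac{\nu^2-1/4}{x^2}\Big),\qquad \nu=\frac{|1+a|}{3},\tag{1}$$

on $L^2(\mathbb R_+,dx)$. We assume $\nu>0$ throughout and take the Friedrichs extension, as is done for the wave packets of [5].

Let $u(s)=\sqrt s\,J_\nu(s)$ and $c_\nu=\sup_s u(s)^2<\infty$. The Hankel transform, with kernel $u(px)$, is unitary and its own inverse. It turns $h$ into multiplication by $p^2/2$. The projector $\Pi$ onto masses at most $M$ therefore has the kernel

$$\Pi(x,x')=\int_0^K u(px)\,u(px')\,dp,\qquad K=\sqrt{2M}.\tag{2}$$

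We shall need three of its properties:

$$|\Pi(x,x')|\le c_\nu K,\qquad |\Pi(x,x')|\le\frac{\sqrt{c_\nu c_{\nu+1}}}{|x-x'|},\qquad \lim_{Kx\to\infty}\frac{\Pi(x,x)}{K}=\frac1\pi.\tag{3}$$

The first is immediate, and the third follows from the asymptotics of $J_\nu$. The second follows from Lommel's formula [16],

$$\Pi(x,x')=K\sqrt{xx'}\;\frac{xJ_{\nu+1}(Kx)J_\nu(Kx')-x'J_\nu(Kx)J_{\nu+1}(Kx')}{x^2-x'^2}.$$

## 3 LTB model

The marginally bound LTB solution is

$$ds^2=-d\tau^2+R'^2d\rho^2+R^2d\Omega^2,\qquad \dot R^2=\frac{2m(\rho)}{R}.$$

In the comoving frame, the Riemann tensor is linear in the two quantities $\alpha=m/R^3$ and $\beta=m'/(R^3)'$. The dust density is $3\beta/4\pi$, and the Kretschmann scalar is

$$\mathcal K=48(\alpha-\beta)^2+60\beta^2.\tag{4}$$

We represent the cloud by $N$ shells with radii $R_k$ and enclosed masses $M_k$, and put $R_0=M_0=0$. For the $k$-th layer,

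$$\alpha_k=\frac{M_k}{R_k^3},\qquad\beta_k=\frac{M_k-M_{k-1}}{R_k^3-R_{k-1}^3}.\tag{5}$$

Following the shell picture of [5, 7], each shell is given the Hamiltonian of Section 2, so that

$$H=-\sum_{k=1}^N h_k.\tag{6}$$

This is our model assumption. It gives the exact LTB motion of every shell up to the first singularity.

### Independent shells

Suppose first that the shells are quantized independently, with $\hat M_k=h_k$. Take a product $\Psi$ of packets $\psi_k$ whose mass ranges are bounded and disjoint. Then, for $k\ge2$,

$$\big\|(R_k^3-R_{k-1}^3)^{-1}(h_k-h_{k-1})\Psi\big\|=\infty\quad\text{at every time.}\tag{7}$$

To see this, note that the packets are analytic for $x>0$. On the diagonal $x_k=x_{k-1}$, the function $(h_k-h_{k-1})\psi_{k-1}\psi_k$ equals $-\frac12W'$, where $W=\psi_{k-1}\psi_k'-\psi_k\psi_{k-1}'$.

The Wronskian $W$ is integrable, since the packets and their derivatives lie in $L^2$. If $W'$ vanished identically, so would $W$, and the two orthogonal packets would be proportional. Hence $W'\ne0$ somewhere, and the pole in (7) is not square integrable there. The expected curvature of independent shells is thus infinite, even though each shell avoids $R=0$.

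### Ordered shells

The regular configurations form the region

$$\mathcal C=\{0<x_1<\dots<x_N\}.$$

Its face $x_1=0$ is the central singularity, and its faces $x_{k-1}=x_k$ are the shell crossings. We take $L^2(\mathcal C)$ as the Hilbert space and define $H$ as the Friedrichs extension of (6) from $C_c^\infty(\mathcal C)$. Theorem 2 will show that this choice is forced.

Antisymmetric continuation identifies $L^2(\mathcal C)$ with $\Lambda^NL^2(\mathbb R_+)$. It also identifies $H$ with the free-fermion operator $-\sum_k h_k$. Indeed, Slater determinants of functions in $C_c^\infty(\mathbb R_+)$ span a form core for the latter. They vanish on the crossing faces and near $x_1=0$, so on $\mathcal C$ they are form-norm limits of functions in $C_c^\infty(\mathcal C)$. Conversely, every function in $C_c^\infty(\mathcal C)$ continues to an element of the fermionic form domain.

The kernel $\det[u(p_ix_j)]$ therefore maps $L^2(\mathcal C)$ unitarily onto the square-integrable functions of $0<p_1<\dots<p_N$. In this representation we define

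$$\hat M_k=\tfrac12p_k^2,\qquad\text{so that}\qquad H=-\sum_k\hat M_k.\tag{8}$$

Thus $\hat M_k$ is the $k$-th smallest shell mass. For regular classical data of positive density, this is just the mass inside the $k$-th shell.

The $\hat M_k$ commute and are conserved. Every layer has positive mass, and $\hat M_N$ is the ADM mass. The states with ADM mass at most $M$ form the invariant subspace

$$\mathcal H_M=\Lambda^N\operatorname{Ran}\Pi.$$

We quantize (5) with the mass operators acting first,

$$\hat\alpha_k=R_k^{-3}\hat M_k,\qquad\hat\beta_k=(R_k^3-R_{k-1}^3)^{-1}(\hat M_k-\hat M_{k-1}),$$

which is the ordering used in (7). The expectation value of (4) is then

$$\langle\mathcal K_k\rangle=48\|(\hat\alpha_k-\hat\beta_k)\psi\|^2+60\|\hat\beta_k\psi\|^2.\tag{9}$$

## 4 Singularity avoidance

States in $\mathcal H_M$ are continuous and vanish on the whole boundary of $\mathcal C$. DeWitt's criterion [17] thus holds at both kinds of singularity. Section 3 has shown, however, that one must also examine the curvature.

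**Theorem 1.** *Let $\psi\in\mathcal H_M$ be normalized, and let $\psi(\tau)=e^{-iH\tau}\psi$. For all $N$, all $\tau$ and $2\le k\le N$,*

$$\|\hat\beta_k\psi(\tau)\|\le\frac{M\,\|(\hat M_k-\hat M_{k-1})\psi\|}{9\sqrt{\nu+1}},\qquad \|\hat\alpha_k\psi(\tau)\|\le C_\nu\frac{M\,\|\hat M_k\psi\|}{k^2},\tag{10}$$

*where $C_\nu$ depends only on $\nu$. For the central ball, where $\hat\alpha_1=\hat\beta_1$,*

$$\big\langle\hat M_1^{1/2}R_1^{-3}\hat M_1^{1/2}\big\rangle\le\frac{2M\langle\hat M_1\rangle}{9\nu},\qquad \|\hat\alpha_1\psi(\tau)\|\le\frac{2M\,\|\hat M_1\psi\|}{9\sqrt{\nu(\nu^2-1)}}.\tag{11}$$

*The last inequality requires $\nu>1$.*

In particular, $\langle\mathcal K_k\rangle$ is at most $M^4$ times a constant depending only on $\nu$. This holds for $k\geq 2$ for every $\nu>0$, and for the entire cloud if $|1+a|>3$.

*Proof.* We derive inequalities for an arbitrary normalized $\phi\in\mathcal H_M$ and insert the mass operators at the end.

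*Step 1: correlations.* The vector $\Pi_x=\Pi(\cdot,x)$ satisfies $\langle\Pi_x,f\rangle=f(x)$ for $f\in\operatorname{Ran}\Pi$. In terms of fermionic annihilation operators $\mathsf a$, the $n$-point correlation function of $\phi$ is therefore

$$\varrho_n(x_1,\dots,x_n)=\|\mathsf a(\Pi_{x_n})\cdots\mathsf a(\Pi_{x_1})\phi\|^2.$$

Orthonormalize the vectors $\Pi_{x_i}$. The operator product becomes the square root of their Gram determinant times a product of annihilators of norm one. Hence

$$\varrho_n(x_1,\dots,x_n)\le\det[\Pi(x_i,x_j)]_{i,j\le n}.\tag{12}$$

The right-hand side depends neither on $\phi$ nor on $N$.

*Step 2: the centre.* We use (12) with $n=1$, together with the integrals [16]

$$\int_0^\infty \frac{J_\nu(s)^2}{s}\,ds=\frac1{2\nu},\qquad\int_0^\infty \frac{J_\nu(s)^2}{s^3}\,ds=\frac1{4\nu(\nu^2-1)}\quad(\nu>1).$$

Inserting (2) gives

$$\langle x_1^{-2}\rangle\le\frac{K^2}{4\nu},\qquad\langle x_1^{-4}\rangle\le\frac{K^4}{16\nu(\nu^2-1)}.\tag{13}$$

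For $n=k$, Hadamard's inequality and (3) give

$$\operatorname{Prob}(x_k\le X)\le\frac1{k!}\int_{[0,X]^k}\varrho_k\le\Big(\frac X{X_k}\Big)^k,\qquad X_k=\frac{k}{e\,c_\nu K}.$$

For $k\ge5$ it follows that

$$\langle x_k^{-4}\rangle=4\int_0^\infty X^{-5}\operatorname{Prob}(x_k\le X)\,dX\le5X_k^{-4}.\tag{14}$$

*Step 3: the crossings.* We claim that

$$\Big\langle\sum_{i<j}\frac1{(x_i^2-x_j^2)^2}\Big\rangle\le\frac12\iint\frac{\Pi(x,x)\Pi(x',x')-\Pi(x,x')^2}{(x^2-x'^2)^2}\,dx\,dx'\le\frac{K^4}{64(\nu+1)}.\tag{15}$$

The first inequality is (12) with $n=2$. For the second, consider the Laguerre ensemble of $n$ positive numbers, with density

$$w(y)\propto\prod_iy_i^\nu e^{-y_i}\prod_{i<j}(y_i-y_j)^2.\tag{16}$$

We use two standard facts about it [18].

* The mean of $\prod_i(z+y_i)$ is $n!\,L_n^{(\nu)}(-z)$, for any $\nu>-1$.
* Its correlation functions are determinants of a kernel. In the variable $x$ defined by $y=K^2x^2/4n$, this kernel converges pointwise to $\Pi(x,x')$ as $n\to\infty$.

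Apply the first fact with parameter $\nu-1$ and divide by the value at $z=0$. This gives, for the ensemble (16),

$$\mathbb E\prod_i\Big(1+\frac z{y_i}\Big)=\sum_{l=0}^n\binom nl\frac{z^l}{\nu(\nu+1)\cdots(\nu+l-1)}.\tag{17}$$

Now put $F_i=\sum_{j\ne i}(y_i-y_j)^{-1}$ and $S=\sum_{i<j}(y_i-y_j)^{-2}$. Partial fractions give

$$\sum_iF_i=0,\qquad\sum_iF_i^2=2S=-\sum_i\partial_iF_i,\qquad\sum_i\frac{F_i}{y_i}=-\sum_{i<j}\frac1{y_iy_j}.$$

The product $wF_i$ is smooth at coinciding points and vanishes at $y_i=0$, so $\int\partial_i(wF_i)=0$. We sum over $i$, use $\partial_i\ln w=\nu/y_i-1+2F_i$, and read off the $z^2$ term of (17):

$$2\,\mathbb ES=\nu\,\mathbb E\sum_{i<j}\frac1{y_iy_j}=\frac{n(n-1)}{2(\nu+1)}.$$

In the variable $x$, the pair sum thus has the mean

$$\Big(\frac{K^2}{4n}\Big)^2\frac{n(n-1)}{4(\nu+1)}\le\frac{K^4}{64(\nu+1)}.$$

The second fact and Fatou's lemma now give (15).

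*Step 4: the masses.* The vectors $\hat M_1^{1/2}\psi(\tau)$, $\hat M_k\psi(\tau)$ and $(\hat M_k-\hat M_{k-1})\psi(\tau)$ lie in $\mathcal H_M$, and their norms are independent of $\tau$. We apply (13)–(15) to them, with $R^3=9x^2/4$ and $K^2=2M$.

Equation (13) gives (11), equation (15) gives the bound on $\hat\beta_k$, and equation (14) gives the bound on $\hat\alpha_k$ for $k\ge5$. For $k=2,3,4$ we use $x_k^{-2}\le(x_k^2-x_{k-1}^2)^{-1}$ and (15). ∎

A sharp upper limit on the mass is not essential. Split a general state into pieces $\psi_n$ with $n-1<\hat M_N\le n$. The norms in Theorem 1 are then bounded, uniformly in time, by a constant times

$$\sum_nn^2\|\psi_n\|\le\frac{\pi}{\sqrt6}\,\|(1+\hat M_N)^3\psi\|.$$

The operator (6) has many self-adjoint extensions. Regularity selects one of them.

**Theorem 2.** *There is exactly one self-adjoint extension of (6) from $C_c^\infty(\mathcal C)$ for which all states of bounded energy satisfy*

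$$\langle R_1^{-3}\rangle+\sum_{k=2}^N\big\langle(R_k^3-R_{k-1}^3)^{-2}\big\rangle<\infty.\tag{18}$$

*It is the Friedrichs extension.*

*Proof.* For the Friedrichs extension, a state of bounded energy lies in some $\mathcal H_M$, so (18) follows from (13) and (15).

Let $H'$ be any extension with this property, and let $\psi$ have compact spectral support for $H'$. By elliptic regularity, $\psi$ is locally in the Sobolev space $H^2$. Let $d(x)$ be the distance from $x$ to $\partial\mathcal C$. By (18), $\psi/d$ is square integrable on bounded subsets of $\mathcal C$. Define

$$\chi=g(d/\varepsilon)\,\big[1-g(|x|/L)\big],\qquad g(s)=\min\{1,\max\{0,s-1\}\}.$$

Then $\chi\psi$ has compact support in $\mathcal C$ and belongs to the domain of the closed form $q$ of $-H$. Integration by parts gives

$$q(\chi\psi)=-\operatorname{Re}\langle\chi^2\psi,H'\psi\rangle+\tfrac12\|\psi\nabla\chi\|^2,\qquad|\nabla\chi|\le\frac2d\,\mathbf 1_{\{d\le2\varepsilon,\ |x|\le2L\}}+\frac1L.$$

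For fixed $L$, the contribution of the term $2/d$ tends to zero with $\varepsilon$, by dominated convergence. We can therefore let $L\to\infty$ and $\varepsilon\to0$ in such a way that $q(\chi\psi)$ stays bounded while $\chi\psi\to\psi$.

Since $q$ is closed, $\psi$ lies in its domain. It also lies in the domain of the adjoint of the minimal operator, and hence in that of the Friedrichs extension $H$, with $H\psi=H'\psi$. Such vectors form a core for $H'$. Thus $H'\subset H$, and self-adjointness gives $H'=H$. ∎

The exclusion principle for shells is therefore a consequence of unitarity on $\mathcal C$ and the regularity condition (18).

A weaker form of singularity avoidance extends beyond (6). Give the shells weights $w_k>0$ and energy functions $f_k\le0$, as in bound collapse, so that

$$-H=\sum_k\big(h_k/w_k-w_kf_kR_k\big).$$

Hardy's inequality on the half line gives $h_k\ge-\frac12\min\{1,4\nu^2\}\,\partial_k^2$. Hardy's inequality for convex regions gives $\|\psi/d\|\le2\|\nabla\psi\|$. For the Friedrichs extension it follows that $\langle d^{-2}\rangle\le\text{const}\cdot\langle-H\rangle$ at all times.

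## 5 Minimal radius and bounce

We return to (6) and ask how far the cloud can be compressed. Let $P_N(r)$ be the supremum of $\operatorname{Prob}(R_N\le r)$ over normalized states in $\mathcal H_M$. Since $\mathcal H_M$ is invariant, this bound holds at all times.

Put $X=\frac23r^{3/2}$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $T=\Pi\,\mathbf 1_{[0,X]}\Pi$. They belong to Slepian's generalized prolate functions [14] and depend only on $\nu$ and $KX$.

**Theorem 3.** *One has $P_N(r)=\lambda_1\cdots\lambda_N$. Define*

$$R_*=\Big(\frac{9\pi^2N^2}{8M}\Big)^{1/3}.\tag{19}$$

*For fixed $\theta$ and $N\to\infty$, uniformly in $M$,*

$$P_N(\theta R_*)\le\big(\theta^{3/2}+o(1)\big)^N\quad\text{if }\theta<1,\qquad P_N(\theta R_*)\to1\quad\text{if }\theta>1.\tag{20}$$

*Proof.* The projector onto $R_N\le r$ is $\mathbf 1_{[0,X]}^{\otimes N}$. Its compression to $\mathcal H_M$ is $\Lambda^NT$, whose norm is $\lambda_1\cdots\lambda_N$.

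For $r=\theta R_*$ we have $KX=\pi N\theta^{3/2}$. From (3) we recover the known trace estimates [15],

$$\operatorname{tr}T=\int_0^X\Pi(x,x)\,dx=\frac{KX}\pi\big(1+o(1)\big),$$

$$\operatorname{tr}(T-T^2)=\int_0^Xdx\int_X^\infty dx'\,\Pi(x,x')^2=O(\ln KX).$$

The inequality $\lambda_1\cdots\lambda_N\le(\operatorname{tr}T/N)^N$ proves the first half of (20).

For $\theta>1$, choose $\delta\in(0,1)$ with $(1-\delta)^2\theta^{3/2}>1$. Define $\Pi_0$ and $T_0$ using $K_0=(1-\delta)K$ and $X_0=(1-\delta)X$. The number of eigenvalues of $T_0$ that are at least $1/2$ is no smaller than $\operatorname{tr}T_0-2\operatorname{tr}(T_0-T_0^2)$. This exceeds $N$ for large $N$. Let $V$ be spanned by $N$ of the corresponding eigenvectors.

Take a smooth even function $\eta$, supported in $[-1,1]$ and equal to one on $[0,1-\delta]$, and put

$$B=\eta\big(\sqrt{2h}/K\big)\,\mathbf 1_{[0,X_0]}.$$

For $f\in V$ we have $Bf\in\operatorname{Ran}\Pi$ and

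$$\|Bf\|\ge\|\Pi_0Bf\|=\|T_0f\|\ge\tfrac12\|f\|.$$

Next, $2h=D^\dagger D$ with $D=\partial_x-(\nu+\frac12)/x$. The usual energy argument, with density $|\partial_tv|^2+|Dv|^2$, shows that solutions of $\partial_t^2v=-2hv$ propagate with speed at most one. Writing $\eta(\sqrt{2h}/K)=\frac1{2\pi}\int\hat\eta(s)\cos(s\sqrt{2h}/K)\,ds$, we obtain

$$\|\mathbf 1_{(X,\infty)}B\|\le\frac1{2\pi}\int_{|s|\ge\delta KX}|\hat\eta(s)|\,ds=O(N^{-1}).$$

The min–max principle, applied to the $N$-dimensional space $BV$, gives $\lambda_N\ge1-O(N^{-2})$. Hence $P_N\ge\lambda_N^N\to1$. ∎

For a single shell, the only available scale is $M^{-1/3}$, which lies far below the Planck length for a macroscopic mass. Equation (19) raises it by a factor $N^{2/3}$. If $N$ is of order $M$, then $R_*\sim M^{1/3}$, the size proposed for Planck stars [19]. If $N>8M^2/3\pi$, then $R_*$ exceeds the Schwarzschild radius.

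Every state also bounces.

**Theorem 4.** *For every $\psi\in L^2(\mathcal C)$, as $\tau\to\pm\infty$ the joint distribution of $(R_1^3,\dots,R_N^3)/\tau^2$ converges in total variation to that of $\frac92(\hat M_1,\dots,\hat M_N)$.*

*Proof.* By Weber's integral [16], for $\tau>0$ the kernel of $e^{-i\tau h}$ is

$$e^{-i\pi(\nu+1)/2}\,\tau^{-1/2}\,e^{ix^2/2\tau}\,u(xx'/\tau)\,e^{ix'^2/2\tau}.$$

The kernel of $e^{i\tau h}$ is its complex conjugate. Let $\mathcal F$ denote the $N$-shell Hankel transform. For either sign of $\tau$,

$$|\psi(x,\tau)|^2=|\tau|^{-N}\,\big|\mathcal F\big(e^{-i|\cdot|^2/2\tau}\psi\big)(x/|\tau|)\big|^2.$$

As $|\tau|\to\infty$, the argument of $\mathcal F$ tends to $\psi$ in norm. The density of $x/|\tau|$ therefore converges in $L^1$ to $|\mathcal F\psi|^2$, which is the density of $p$. ∎

All shells thus come from infinity and return there, in their original order and with their original masses. Their asymptotic motion follows the classical law $R_k^3=\frac92M_k\tau^2$.

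To obtain the classical limit, we restore $\hbar$ at fixed $N$ and $\nu$. Choose arbitrary collapsing data with positions $0<\xi_1<\dots<\xi_N$ and speeds $0<v_1<\dots<v_N$ in the variable $x$. For a normalized $\gamma\in C_c^\infty(\mathbb R)$, take the packets

$$\psi_k(p,\tau)=\hbar^{-1/4}\,\gamma\Big(\frac{p-v_k}{\sqrt\hbar}\Big)\,e^{i(\tau p^2/2-\xi_kp)/\hbar}.$$

For small $\hbar$ they have disjoint supports in $p>0$. In this representation $x^2$ acts as $\hbar^2[-\partial_p^2+(\nu^2-\frac14)/p^2]$. Differentiation gives, at fixed $\tau$,

$$\big\|\big[x^2-(\xi_k-v_k\tau)^2\big]\psi_k\big\|=O(\sqrt\hbar).$$

In the Slater determinant of these packets, any permutation-invariant event has at most $N!$ times its probability in the product state. Hence, in probability as $\hbar\to0$, we have $\hat M_k\to v_k^2/2$, while $(x_1,\dots,x_N)$ tends to the increasing rearrangement of the numbers $|\xi_k-v_k\tau|$.

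Up to the first classical singularity, this is exactly the LTB solution. At late times it is an expanding LTB solution with the same masses. In between, the shells rebound from the centre and from each other, and Einstein's equations do not hold.

## 6 Oppenheimer–Snyder model

The homogeneous cloud of Oppenheimer and Snyder [20] has an explicit counterpart for every $N$. For $\sigma>0$, put $z=\sigma-i\tau$ and

$$\mathcal F\psi\propto\prod_kp_k^{\nu+1/2}e^{-zp_k^2/2}\prod_{i<j}(p_j^2-p_i^2).$$

By (8), this solves the Schrödinger equation. It is a Slater determinant of the functions $p^{\nu+1/2+2l}e^{-zp^2/2}$ with $0\le l<N$. Their transforms follow by applying $(-2\partial_z)^l$ to

$$\int_0^\infty u(px)\,p^{\nu+1/2}e^{-zp^2/2}\,dp=z^{-\nu-1}x^{\nu+1/2}e^{-x^2/2z}.$$

Only the leading power $(-x^2/z^2)^l$ contributes to the determinant, and we find

$$\psi(x,\tau)\propto z^{-N(N+\nu)}\prod_kx_k^{\nu+1/2}e^{-x_k^2/2z}\prod_{i<j}(x_j^2-x_i^2).\tag{21}$$

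For $N=1$ this is the packet of [5, 6] with parameters $\kappa=\nu$ and $\lambda=2\sigma$. All moments of the mass are finite, so the remark after Theorem 1 applies.

The numbers $\sigma p_k^2$ have the ordered Laguerre distribution (16), and so do the numbers $\sigma x_k^2/(\sigma^2+\tau^2)$. Consequently $\langle R_k^3\rangle=\frac92(\sigma^2+\tau^2)\langle\hat M_k\rangle$ at all times. All layers therefore have the same ratio of mean mass to mean volume,

$$\epsilon(\tau)=\frac{3\langle\hat M_k-\hat M_{k-1}\rangle}{4\pi\langle R_k^3-R_{k-1}^3\rangle}=\frac1{6\pi(\sigma^2+\tau^2)}.$$

The scale factor $A\propto(\sigma^2+\tau^2)^{1/3}$ obeys

$$\Big(\frac{\dot A}A\Big)^2=\frac{8\pi}3\,\epsilon\Big(1-\frac\epsilon{\epsilon_c}\Big),\qquad\epsilon_c=\frac1{6\pi\sigma^2}.$$

This has the form of the effective Friedmann equation of loop quantum cosmology [21]. Here it holds exactly for the mean volumes, with a critical density that depends on the state.

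## 7 Summary and outlook

Unitary evolution can remove both singularities of Lemaître's model. Independently quantized shells of the type in [5] retain an infinite expected curvature. On the space of ordered shells, by contrast, regularity selects a unique dynamics. Its curvature bounds are uniform in time and in the number of shells, its minimal radius is known sharply, and it has the correct classical limit before the first singularity.

Three questions remain open. First, the sum (6) is a model assumption. The marginally bound action reduces to a surface term [5, 7], so a derivation for the inner shells must start from the non-marginal theory. Since $R_*$ grows with $N$, the number of shells is a physical parameter which such a derivation would have to fix.

Second, our curvature bounds refer to the operator ordering in (9), and the Kretschmann scalar of the central ball is controlled only for $|1+a|>3$. The other orderings with $\nu>0$ give a finite expected density there.

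Third, all our statements use dust time. The exterior geometry and the lifetime seen by a stationary observer are not determined by this model, and rotation and Hawking radiation are not included.
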